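\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsr}{\eps^\star}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\aeps}{a_\eps}
\newcommand{\tme}{T_{max,\eps}}
\newcommand{\F}{\mathcal{F}}

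\begin{document}
\title{A short proof of subcritical-mass global solvability\\ in a doubly degenerate Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note concerns the no-flux problem for
\[
\left\{\begin{array}{l}
u_t=\na\cdot(uv\na u)-\na\cdot(u^2v\na v),\\
v_t=\Delta v+u-v
\end{array}\right.
\]
in a smoothly bounded planar domain, with nonnegative Lipschitz initial data that may vanish on large sets. Black and Li recently constructed global generalized energy solutions for initial masses below $4\pi$, and below $8\pi$ in the radial case. We give a short proof of their theorem. It rests on a level-set estimate for $u$ that needs no positive lower bound for $v$, and on a linear differential inequality for $\io u^5e^{-4v}$. The proof also shows that $u$ is bounded up to the initial time and solves its equation in the ordinary weak sense, initial condition included.
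\end{abstract}

\section{Introduction}

Colonies of \emph{Bacillus subtilis} on nutrient-poor agar grow into finely branched shapes. Kawasaki et al.\ \cite{Kawasaki} modeled this by letting the cell motility vanish both with the cell density $u$ and with the nutrient concentration $v$, and Leyva, M\'alaga and Plaza \cite{Leyva} added a matching taxis term. The result is the doubly degenerate consumption system
\[
\left\{\begin{array}{l}
u_t=\na\cdot(uv\na u)-\na\cdot(u^2v\na v)+uv,\\
v_t=\Delta v-uv.
\end{array}\right.
\]
Global solutions were obtained on intervals in \cite{Win21}, in planar domains under a smallness condition in \cite{Win22}, and for a class of large planar data in \cite{ZL}. A fuller account is given in \cite{BL}. All three works start from a strictly positive nutrient concentration.

An attractant that the cells secrete themselves, as in the model of Keller and Segel \cite{KS}, need not be present at the start. This led Black and Li \cite{BL} to the problem
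\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\na\cdot(uv\na u)-\na\cdot(u^2v\na v), & x\in\Om,\ t>0,\\[1mm]
v_t=\Delta v+u-v, & x\in\Om,\ t>0,\\[1mm]
(uv\na u-u^2v\na v)\cdot\nu=\na v\cdot\nu=0,\qquad & x\in\pO,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om,
\end{array}\right.
\end{equation}
in a bounded domain $\Om\subset\R^2$ with smooth boundary, under the sole assumptions
\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Om),\qquad u_0\ge0,\quad v_0\ge0,\quad u_0\not\equiv0.
\end{equation}
There are two difficulties. Taxis and diffusion are in critical balance, as in the classical planar Keller--Segel system, and the zeros of $v_0$ switch off diffusion at $t=0$. In \cite{BL}, all bounds for $u$ beyond $L\log L$ are confined to times $t\ge\tau>0$, and the initial layer is handled by a generalized solution concept. We show that $u$ is in fact bounded in this layer. This shortens the construction and gives the following form of their result.

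\begin{theo}\label{main}
Let $\Om\subset\R^2$ be a bounded domain with smooth boundary, assume \eqref{init}, and suppose that
\begin{itemize}
\item[(i)] $\io u_0<4\pi$, or
\item[(ii)] $\Om=B_R(0)$ for some $R>0$, the data are radially symmetric, and $\io u_0<8\pi$.
\end{itemize}
Then \eqref{0} has a global generalized energy solution in the sense of Definition~\ref{def} such that
\begin{equation}\label{t1}
\left\{\begin{array}{l}
u\in C^0(\bom\times(0,\infty))\cap L^2_{loc}((0,\infty);W^{1,2}(\Om))\cap L^\infty_{loc}(\bom\times[0,\infty)),\\[1mm]
v\in C^{2,1}(\bom\times(0,\infty))\cap L^\infty((0,\infty);W^{1,\infty}(\Om)),
\end{array}\right.
\end{equation}
with $u\ge0$ in $\bom\times[0,\infty)$ and $v>0$ in $\bom\times(0,\infty)$. It satisfies
\begin{equation}\label{t2}
\sup_{t>0}\io u(\cdot,t)\ln u(\cdot,t)<\infty,\qquad \io u(\cdot,t)=\io u_0\quad\mbox{for all }t>0,
\end{equation}
and, for every $p\in[1,\infty)$,
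\begin{equation}\label{t3}
u(\cdot,t)\to u_0\quad\mbox{and}\quad v(\cdot,t)\to v_0\quad\mbox{in }L^p(\Om)\quad\mbox{as }t\searrow0.
\end{equation}
The flux $uv\na u-u^2v\na v$ belongs to $L^2_{loc}(\bom\times[0,\infty);\R^2)$, and
\begin{equation}\label{t4}
\iio u\vp_t+\io u_0\vp(\cdot,0)=\iio(uv\na u-u^2v\na v)\cdot\na\vp
\end{equation}
for all $\vp\in C_0^\infty(\bom\times[0,\infty))$. In case (ii), $u(\cdot,t)$ and $v(\cdot,t)$ are radially symmetric for all $t>0$.
\end{theo}

\noindent{\bf Remark.}\quad {\bf (i)} This contains \cite[Theorem~1.1]{BL}, where \eqref{t4} is asserted for test functions supported in $\bom\times(0,\infty)$. The bounds for $u$ and $\na v$ near $t=0$, and \eqref{t4} for general $\vp$, go beyond that theorem. Uniqueness and larger masses are not addressed here.

\smallskip
\noindent{\bf (ii)} No result of \cite{BL} is assumed. We quote Amann's local theory, the Moser--Trudinger inequality, basic properties of the Neumann heat kernel, and H\"older and Schauder estimates for bounded solutions. Each is stated where it is used.

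\medskip
\noindent{\bf Main ideas.}\quad
As in \cite{BL}, and going back to Nagai, Senba and Yoshida \cite{NSY}, the Keller--Segel energy bounds $v$ in $W^{1,2}(\Om)$ and $v_t$ in $L^2(\Om\times(0,\infty))$ (Lemma~\ref{energy}). We add two estimates to this.

The first bounds $\sup u$ on $\Om\times(0,T)$ in terms of the $L^4$ norm of $u$, with a factor that vanishes as $T\to0$ (Lemma~\ref{level}). It uses the truncation method of De Giorgi and Stampacchia \cite{Sta}. The point is to measure level sets by $v\,dx\,dt$ and to apply the embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$ to $v(u-k)_+^2$. Such use of this embedding is familiar from the consumption problem \cite{Win22,ZL}, where it produces negative powers of $v$. Here none occur, so the zeros of $v_0$ do no harm. This one lemma gives both a short-time bound and the step from $L^4$ to $L^\infty$.

The second is an $L^4$ bound for later times, when $v$ is bounded below (Lemma~\ref{L4}). It uses the variable $w=ue^{-v}$, which is classical in taxis problems (see e.g.\ \cite{FT,CPZ}). The critical taxis term is then replaced by a term containing $v_t$, and H\"older's inequality leads to a linear differential inequality. For earlier uses of the $L^2$ bound for $v_t$ in boundedness proofs, see \cite{NSY} and, in a critical quasilinear setting, \cite{CF}.

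With $u$ bounded up to $t=0$, weak convergence of gradients is enough to pass to the limit, and the initial trace follows from one test (Sections~\ref{s5}--\ref{s7}). We therefore need none of the following steps of \cite{BL}: the evolution of $\io u^p+\io|\na v|^{2p+2}$, the logarithmic Gagliardo--Nirenberg inequalities, the second-order estimates behind the strong convergence of $\na\ue$, the uniform integrability arguments near $t=0$, and the convexity argument for the trace.

\section{Local solutions to nondegenerate approximate systems}\label{s2}

From now on the hypotheses of Theorem~\ref{main} are in force. Put $m:=\io u_0$, and let $m_0:=4\pi$ in case (i) and $m_0:=8\pi$ in case (ii). Fix $\epsr\in(0,1)$ with $m^\star:=m+\epsr|\Om|<m_0$. For $\eps\in(0,\epsr)$ we consider
\begin{equation}\label{0eps}
\left\{\begin{array}{ll}
u_{\eps t}=\na\cdot\big(\aeps(\na\ue-\ue\na\ve)\big),\quad \aeps:=(\ue+\eps)\ve,\qquad & x\in\Om,\ t>0,\\[1mm]
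v_{\eps t}=\Delta\ve+\ue-\ve, & x\in\Om,\ t>0,\\[1mm]
\partial_\nu\ue=\partial_\nu\ve=0, & x\in\pO,\ t>0,\\[1mm]
\ue(\cdot,0)=u_{0\eps}:=u_0+\eps,\quad\ve(\cdot,0)=v_{0\eps}:=v_0+\eps, & x\in\Om.
\end{array}\right.
\end{equation}
The shift of the data is taken from \cite{BL}. The additional $\eps$ in $\aeps$ makes the standard extension criterion directly applicable. We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$. The letters $C,c_1,c_2$ denote positive constants that may depend on $\Om$, the data and $\epsr$. They never depend on $\eps$, and they depend on time only where this is indicated.

\begin{lem}\label{loc}
For each $\eps\in(0,\epsr)$ there exist $\tme\in(0,\infty]$ and positive functions
\begin{equation}\label{class}
\ue,\ve\in C^0([0,\tme);W^{1,4}(\Om))\cap C^{2,1}(\bom\times(0,\tme))
\end{equation}
that solve \eqref{0eps}, are radial in case (ii), and satisfy $\io\ue(\cdot,t)=m_\eps:=m+\eps|\Om|$ for all $t\in[0,\tme)$. If $\tme<\infty$, then $\ue$ is unbounded in $\Om\times(0,\tme)$.
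\end{lem}
\proof
We use \cite[Theorems~14.4, 14.6 and 15.5]{Amann} in the following form. Let $\mathcal A$ and $g$ be smooth on an open set $D\subset\R^2$, with $\mathcal A$ an upper triangular matrix with positive diagonal. Then the no-flux problem for $U_t=\na\cdot(\mathcal A(U)\na U)+g(U)$, with $W^{1,4}$ data mapping $\bom$ into $D$, has a unique maximal solution in the class \eqref{class}. If its existence time is finite, its values are not contained in any compact subset of $D$.

This applies to \eqref{0eps} with $D=(-\eps,\infty)\times(0,\infty)$. The maximum principle gives $\ue>0$ and $\eps e^{-t}\le\ve\le\max\{\|v_{0\eps}\|_\infty,\sup\ue\}$, whence the extension criterion. Symmetry follows from uniqueness, and the mass identity from integrating the first equation.
\qed

In the proofs of Sections~\ref{s3} and \ref{s4} we omit the index $\eps$ from $\ue$, $\ve$ and $\aeps$.

\section{A priori estimates that include the initial time}\label{s3}

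We begin with the Keller--Segel energy
\[
\F(\phi,\psi):=\io\phi\ln\phi-\io\phi\psi+\frac12\io|\na\psi|^2+\frac12\io\psi^2,\qquad 0\ln0:=0.
\]
The Moser--Trudinger inequality (\cite{CY}, \cite[Section~2]{NSY}) states that for each $\mu\in(0,m_0)$,
\begin{equation}\label{MT}
\ln\io e^{\psi}\le\frac1{2\mu}\io|\na\psi|^2+C(\mu)\big(\|\psi\|_2+1\big)
\end{equation}
for all $\psi\in W^{1,2}(\Om)$, which are required to be radial in case (ii). The next lemma is the only place where the bound on the mass matters.

\begin{lem}\label{energy}
For all $t\in(0,\tme)$,
\begin{equation}\label{en}
\F(\ue(\cdot,t),\ve(\cdot,t))+\int_0^t\!\!\io v_{\eps t}^2+\int_0^t\!\!\io\ve|\na\ue-\ue\na\ve|^2\le\F(u_{0\eps},v_{0\eps})
\end{equation}
and
\begin{equation}\label{en2}
\io e^{20\ve(\cdot,t)}+\int_0^t\!\!\io v_{\eps t}^2+\int_0^t\!\!\io\ve|\na\ue-\ue\na\ve|^2\le C.
\end{equation}
\end{lem}
\proof
Testing the equations by $\ln u-v$ and $v_t$, respectively, gives
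\[
\frac{d}{dt}\F(u,v)=-\io\frac au|\na u-u\na v|^2-\io v_t^2 .
\]
Since $a/u\ge v$, this implies \eqref{en}, whose right-hand side is bounded by \eqref{init}. Jensen's inequality for the probability measure $u\,dx/m_\eps$ shows that
\[
\io uv-\io u\ln u=\io u\ln\frac{e^v}{u}\le m_\eps\ln\io e^v-m_\eps\ln m_\eps .
\]
With \eqref{MT} for some fixed $\mu\in(m^\star,m_0)$, we obtain
\[
\F(u,v)\ge\frac12\Big(1-\frac{m^\star}{\mu}\Big)\|\na v\|_2^2+\frac12\|v\|_2^2-C\big(\|v\|_2+1\big)\ge c_1\|v\|_{W^{1,2}(\Om)}^2-C.
\]
Hence \eqref{en} bounds $\|v\|_{W^{1,2}(\Om)}$ and both dissipation integrals. It remains to apply \eqref{MT} to $20v$.
\qed

For $T\in[0,\tme)$ we now set
\[
M_\eps(T):=\max_{t\in[0,T]}\|\ue(\cdot,t)\|_\infty,\qquad N_\eps(T):=1+\max_{t\in[0,T]}\|\ue(\cdot,t)\|_4 .
\]
To control the signal we use the Neumann heat kernel $G$ of $\Om$. It is continuous and positive on $\bom\times\bom\times(0,\infty)$, with $\io G(x,y,t)\,dy=1$ (see \cite{Ito}). Moreover (\cite[Theorem~2.2]{Mora}; see also \cite{WY}),
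\begin{equation}\label{gauss}
G(x,y,t)+\sqrt t\,|\na_xG(x,y,t)|\le\frac Ct\,e^{-\frac{|x-y|^2}{Ct}}\qquad\mbox{for }x,y\in\Om,\ t\in(0,1].
\end{equation}

\begin{lem}\label{lip}
For all $T\in(0,\tme)$ we have $\ve+|\na\ve|\le CN_\eps(T)$ in $\Om\times(0,T)$.
\end{lem}
\proof
From \eqref{gauss} and the identity $\na e^{t\Delta}\phi(x)=\io\na_xG(x,y,t)(\phi(y)-\phi(x))\,dy$ we get the usual estimates
\[
\|e^{t\Delta}\phi\|_{W^{1,\infty}(\Om)}\le C\|\phi\|_{W^{1,\infty}(\Om)},\qquad
\|e^{t\Delta}\phi\|_{W^{1,\infty}(\Om)}\le C(1+t^{-3/4})\|\phi\|_4
\]
for $t\le1$. They extend to $t>1$ because $e^{t\Delta}$ is a contraction on $L^4(\Om)$. The claim follows by inserting them into
\begin{equation}\label{duh}
v(\cdot,t)=e^{-t}e^{t\Delta}v_{0\eps}+\int_0^te^{-s}e^{s\Delta}u(\cdot,t-s)\,ds.
\end{equation}
\qed

This Lipschitz bound is all that the level-set argument needs to know about the signal.

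\begin{lem}\label{level}
Let $K:=2\|u_0\|_\infty+2$. Then
\begin{equation}\label{MN}
M_\eps(T)\le K+C(T^2+T^3)N_\eps(T)^{13}\qquad\mbox{for all }T\in(0,\tme).
\end{equation}
\end{lem}
\proof
Write $M=M_\eps(T)$ and $N=N_\eps(T)$. We may assume $M>K$, so that $M/2>1$ and $M/2>u_{0\eps}$. For $k\ge M/2$ let
\[
z:=(u-k)_+,\qquad A(k):=\int_0^T\!\!\int_{\{u(\cdot,t)>k\}}v .
\]
Where $u>k$ we have $v\le a\le2Mv$. Testing the first equation by $2z$ and using Young's inequality and Lemma~\ref{lip}, we find that on $(0,T)$,
\[
\frac d{dt}\io z^2\le-\io a|\na z|^2+\int_{\{u>k\}}au^2|\na v|^2\le-\io v|\na z|^2+c_1M^3N^2\int_{\{u>k\}}v .
\]
Since $z(\cdot,0)=0$, it follows that
\begin{equation}\label{cacc}
\sup_{t\in(0,T)}\io z^2\le E\quad\mbox{and}\quad\int_0^T\!\!\io v|\na z|^2\le E,\qquad\mbox{where }E:=c_1M^3N^2A(k).
\end{equation}
We next apply the embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$ to $vz^2$. Since $\sqrt v\le CN$ and $v+|\na v|\le CN$,
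\begin{align*}
\io vz^3\le\|z\|_2\|vz^2\|_2
&\le C\|z\|_2\io\Big(2vz|\na z|+(v+|\na v|)z^2\Big)\\
&\le CN\|z\|_2^2\Big(\|\sqrt v\,\na z\|_2+\|z\|_2\Big).
\end{align*}
By \eqref{cacc}, the time integral of the right-hand side is at most $CN(T^{1/2}+T)E^{3/2}$. Thus for all $h>k\ge M/2$,
\begin{equation}\label{rec}
(h-k)^3A(h)\le\int_0^T\!\!\io vz^3\le B\,A(k)^{3/2},\qquad B:=c_2(T^{1/2}+T)N^4M^{9/2}.
\end{equation}

Now comes Stampacchia's iteration. Define $d>0$ by $d^3=2^9BA(M/2)^{1/2}$, and let $k_j:=M/2+(1-2^{-j})d$. By induction, \eqref{rec} gives $A(k_j)\le2^{-6j}A(M/2)$ for all $j\ge0$. Hence $A(M/2+d)=0$, and as $v$ is positive, this means $M\le M/2+d$. On the other hand, Chebyshev's inequality yields $A(M/2)\le CN\cdot TN^4M^{-4}$. Altogether,
\[
M^3\le8d^3\le C(T+T^{3/2})N^{13/2}M^{5/2}.
\]
Dividing by $M^{5/2}$ and squaring proves \eqref{MN}.
\qed

Because the factor $T^2+T^3$ is small for small $T$, the estimate closes on a short time interval.

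\begin{cor}\label{short}
There is $\tau>0$ such that $\tme>\tau$ and $M_\eps(\tau)\le K+1$ for all $\eps\in(0,\epsr)$.
\end{cor}
\proof
With $C$ from \eqref{MN}, choose $\tau>0$ such that $C(\tau^2+\tau^3)\big(1+|\Om|^{1/4}(K+1)\big)^{13}<1$. As $N_\eps\le1+|\Om|^{1/4}M_\eps$, \eqref{MN} excludes $M_\eps(T)=K+1$ for $T\in(0,\tau]\cap(0,\tme)$. Since $M_\eps$ is continuous and $M_\eps(0)<K$, it stays below $K+1$ on this interval. Lemma~\ref{loc} then shows $\tme>\tau$.
\qed

\section{Estimates beyond the initial layer}\label{s4}

For positive times, signal production removes the degeneracy in $v$. This is a well-known effect of the heat kernel (cf.\ \cite{Fujie} and \cite[Lemma~4.1]{BL}): since $\io\ue\ge m$, \eqref{duh} implies
\begin{equation}\label{low}
\ve(x,t)\ge\gamma(t):=m\int_0^te^{-s}\min_{\bom\times\bom}G(\cdot,\cdot,s)\,ds\qquad\mbox{for }x\in\bom,\ t\in(0,\tme),
\end{equation}
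and $\gamma$ is positive and increasing on $(0,\infty)$. This allows us to continue from the time $\tau$ of Corollary~\ref{short}.

\begin{lem}\label{L4}
For all $t\in(0,\tme)$ we have $\|\ue(\cdot,t)\|_4\le C$.
\end{lem}
\proof
By Corollary~\ref{short} it suffices to consider $t>\tau$. Let
\[
w:=ue^{-v},\qquad y(t):=\io u^5e^{-4v}=\io e^vw^5 .
\]
The first equation reads $u_t=\na\cdot(ae^v\na w)$, so that
\[
y'=5\io w^4u_t-4\io e^vw^5v_t=-20\io ae^vw^3|\na w|^2-4\io e^vw^5v_t .
\]
Since $ae^v\ge\gamma(\tau)w$ by \eqref{low}, and $|\na w^3|^2=9w^4|\na w|^2$, this implies
\begin{equation}\label{y1}
y'+y+2\gamma(\tau)\|\na w^3\|_2^2\le\io(1+4|v_t|)\,e^vw^5 .
\end{equation}
The Poincar\'e--Sobolev inequality gives $\|w^3\|_{20}\le C\|\na w^3\|_2+C\|w^3\|_1$. Here $\|w^3\|_1\le\|w\|_1^{57/59}\|w^3\|_{20}^{40/59}$ and $\|w\|_1\le m^\star$, so by Young's inequality
\[
\|w^3\|_{20}\le C\big(1+\|\na w^3\|_2\big).
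\]
We use this and \eqref{en2} in H\"older's inequality, noting that $\frac12+\frac1{20}+\frac1{20}+\frac25=1$:
\begin{align*}
\io(1+4|v_t|)\,e^vw^5
&\le\big\|1+4|v_t|\big\|_2\,\|e^v\|_{20}\,\|w^3\|_{20}\,\|w^2\|_{5/2}\\
&\le C\big(1+\|v_t\|_2\big)\big(1+\|\na w^3\|_2\big)\,y^{2/5}\\
&\le2\gamma(\tau)\big(1+\|\na w^3\|_2^2\big)+C\big(1+\|v_t\|_2^2\big)\,y^{4/5}.
\end{align*}
Insert this into \eqref{y1} and put $Y:=1+y$. As $y^{4/5}\le Y$ and $Cy^{4/5}\le\frac12Y+c_1$, we arrive at
\[
Y'\le\Big(c_2\|v_t\|_2^2-\frac12\Big)Y+c_2\qquad\mbox{on }(\tau,\tme).
\]
Therefore $Y(t)\le(Y(\tau)+2c_2)\exp\big(c_2\int_\tau^t\|v_t\|_2^2\big)\le C$ by Corollary~\ref{short} and \eqref{en2}. Finally, Young's inequality shows that $\io u^4=\io w^4e^{4v}\le y+\io e^{20v}\le C$.
\qed

Returning to the estimates of Section~\ref{s3}, we obtain global existence.

\begin{cor}\label{glob}
We have $\tme=\infty$, and for all $T>0$,
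\begin{equation}\label{bd}
\ve+|\na\ve|\le C\quad\mbox{and}\quad\ue\le C(T)\quad\mbox{in }\Om\times(0,T),\qquad\int_0^T\!\!\io\ve|\na\ue|^2\le C(T).
\end{equation}
\end{cor}
\proof
By Lemma~\ref{L4}, $N_\eps\le C$. Lemmas~\ref{lip} and \ref{level} thus give the pointwise bounds, with $C(T)$ of the form $C(1+T^3)$, and Lemma~\ref{loc} gives $\tme=\infty$. The last bound follows from these and \eqref{en2}.
\qed

As in \cite{BL}, compactness comes from the regularity theory for bounded solutions.

\begin{lem}\label{hol}
Whenever $0<t_1<T$, there is $\theta\in(0,1)$ such that $(\ue)_{\eps\in(0,\epsr)}$ is bounded in $C^{\theta,\theta/2}(\bom\times[t_1,T])$ and $(\ve)_{\eps\in(0,\epsr)}$ is bounded in $C^{2+\theta,1+\theta/2}(\bom\times[t_1,T])$.
\end{lem}
\proof
We use the following case of \cite[Theorem~1.3]{PV}. Let $U>0$ solve $U_t=\na\cdot\big(U(b\na U+\beta)\big)$ in $\Om\times(t_0,T]$ with zero flux on $\pO$, where $b>0$ and $U,b,1/b,|\beta|\le\Lambda$. Then for $t'\in(t_0,T)$, $U$ is H\"older continuous on $\bom\times[t',T]$, with exponent and norm controlled by $\Om,\Lambda,t_0,t'$ and $T$ alone.

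By \eqref{low} and \eqref{bd}, this applies to $U=u+\eps$, $b=v$ and $\beta=-uv\na v$, with $t_0=t_1/4$ and $t'=t_1/2$. The Schauder estimate \cite[Theorem~IV.10.1]{LSU} for the second equation,
\[
\|v\|_{C^{2+\theta,1+\theta/2}(\bom\times[t_1,T])}\le C(\theta,t_1,T)\Big(\|u\|_{C^{\theta,\theta/2}(\bom\times[t_1/2,T])}+\|v\|_{L^\infty(\Om\times(0,T))}\Big),
\]
completes the proof.
\qed

\section{Construction of a limit pair}\label{s5}

These bounds allow us to select a convergent sequence of approximate solutions.

\begin{lem}\label{lim}
There are a sequence $\eps=\eps_j\searrow0$ and functions $u\ge0$ and $v>0$ on $\bom\times(0,\infty)$ satisfying \eqref{t1} such that
\begin{align}
&\ue\to u\ \mbox{ in }C^0_{loc}(\bom\times(0,\infty)),\qquad\ve\to v\ \mbox{ in }C^{2,1}_{loc}(\bom\times(0,\infty)),\label{c1}\\
&v_{\eps t}\wto v_t\ \mbox{ in }L^2(\Om\times(0,\infty)).\label{c2}
\end{align}
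If $T>0$, and if $g_\eps$ is bounded in $L^\infty(\Om\times(0,T))$ and converges a.e.\ to $g$, then
\begin{equation}\label{c3}
g_\eps\sqrt{\ve}\,\na\ue\wto g\sqrt v\,\na u\quad\mbox{in }L^2(\Om\times(0,T);\R^2).
\end{equation}
Moreover, \eqref{t2} holds, and $v(\cdot,t)\to v_0$ in $L^p(\Om)$ as $t\searrow0$ for every $p\in[1,\infty)$.
\end{lem}
\proof
Lemma~\ref{hol} and a diagonal argument give \eqref{c1}, and \eqref{c2} then follows from \eqref{en2}. The pointwise bounds in \eqref{low} and \eqref{bd} pass to the limit, as do the mass identity and the bound in Lemma~\ref{L4}. Since $s\ln s\le s^4$, we obtain \eqref{t2}.

By \eqref{low} and \eqref{bd}, $\na\ue$ is bounded in $L^2(\Om\times(t_1,T))$ whenever $0<t_1<T$, so it converges weakly there to $\na u$. This completes \eqref{t1}. It also identifies as $\sqrt v\,\na u$ every weak accumulation point of $\sqrt{\ve}\,\na\ue$, which is bounded in $L^2(\Om\times(0,T))$. Thus \eqref{c3} holds for $g_\eps\equiv1$. The general case follows because $g_\eps\psi\to g\psi$ in $L^2$ for each $\psi\in L^2$.

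Finally, \eqref{en2} gives $\|\ve(\cdot,t)-v_{0\eps}\|_2\le C\sqrt t$. Hence $\|v(\cdot,t)-v_0\|_2\le C\sqrt t$, which proves the last claim because $v$ is bounded.
\qed

We extend $(u,v)$ to $t=0$ by $(u_0,v_0)$. By \eqref{c1}, $v$ solves the second equation and its boundary condition classically for $t>0$.

\section{Solution properties of the limit pair}\label{s6}

We recall the solution concept of \cite[Definition~6.1]{BL}. For $\lambda>1$ and $s\ge0$ let
\[
f_\lambda(s):=(1+s)^{-\lambda},\qquad\Phi_\lambda(s):=\int_0^s\sigma^2f_\lambda''(\sigma)\,d\sigma .
\]

\begin{defi}\label{def}
Nonnegative functions
\[
u\in L^\infty_{loc}([0,\infty);L^1(\Om))\cap L^2_{loc}((0,\infty);W^{1,2}(\Om)),\qquad v\in L^2_{loc}([0,\infty);W^{1,2}(\Om))
\]
form a \emph{global generalized energy solution} of \eqref{0} if they have the following properties.
\begin{itemize}
\item[(a)] For all $\lambda>1$, the functions $uv$, $uf_\lambda'(u)v\na u$ and $uf_\lambda''(u)v|\na u|^2$ lie in $L^1_{loc}(\bom\times[0,\infty))$. The functions $v_t$ and $\sqrt v(\na u-u\na v)$ lie in $L^2_{loc}(\bom\times[0,\infty))$.
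\item[(b)] For a.e.\ $t>0$, all integrals in $\F(u(\cdot,t),v(\cdot,t))$ are finite, $\io u(\cdot,t)=\io u_0$, and
\[
\F(u(\cdot,t),v(\cdot,t))+\int_0^t\!\!\io v_t^2+\int_0^t\!\!\io v|\na u-u\na v|^2\le\F(u_0,v_0).
\]
\item[(c)] For all $p\in(1,\infty)$, $v(\cdot,t)\to v_0$ in $L^p(\Om)$ as $t\searrow0$. For all $\vp\in C_0^\infty(\bom\times[0,\infty))$,
\[
\iio v\vp_t+\io v_0\vp(\cdot,0)=\iio\na v\cdot\na\vp-\iio(u-v)\vp .
\]
\item[(d)] For all $\lambda>1$ and all nonnegative $\vp\in C_0^\infty(\bom\times[0,\infty))$,
\begin{align*}
&-\iio f_\lambda(u)\vp_t-\io f_\lambda(u_0)\vp(\cdot,0)\\
&\quad\le-\iio uf_\lambda''(u)v|\na u|^2\vp-\iio\Phi_\lambda(u)\big(vv_t-uv+v^2+|\na v|^2\big)\vp\\
&\qquad-\iio uf_\lambda'(u)v\na u\cdot\na\vp+\iio\big(u^2f_\lambda'(u)-\Phi_\lambda(u)\big)v\na v\cdot\na\vp .
\end{align*}
\end{itemize}
\end{defi}

Since $\ue$, $\ve$ and $\na\ve$ are bounded up to $t=0$, dominated convergence and \eqref{c3} are all we need to verify this.

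\begin{lem}\label{sol}
The pair from Lemma~\ref{lim} is a global generalized energy solution of \eqref{0}. Its flux belongs to $L^2_{loc}(\bom\times[0,\infty);\R^2)$, and \eqref{t4} holds.
\end{lem}
\proof
On each $\Om\times(0,T)$, the functions $u$, $v$ and $\na v$ are bounded, while $v_t$ and $\sqrt v\,\na u$ are square integrable. This gives (a) and the claim on the flux. For (b) we let $\eps=\eps_j\searrow0$ in \eqref{en}. Both values of $\F$ converge, by \eqref{c1} and \eqref{init}. The dissipation integrals are lower semicontinuous by \eqref{c2} and \eqref{c3}, because $\ue\sqrt{\ve}\,\na\ve$ converges strongly in $L^2(\Om\times(0,t))$. The identity in (c) follows from its counterpart for $\ve$ by dominated convergence, and the trace of $v$ was found in Lemma~\ref{lim}.

Now let $f\in C^2([0,\infty))$ and $\vp\in C_0^\infty(\bom\times[0,\infty))$ be such that $f''(s)\vp\ge0$ for all $s\ge0$. Testing the first equation in \eqref{0eps} by $f'(\ue)\vp$ gives
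\begin{align*}
-\iio f(\ue)\vp_t-\io f(u_{0\eps})\vp(\cdot,0)
={}&-\iio\aeps f''(\ue)|\na\ue|^2\vp\\
&+\iio\aeps\ue f''(\ue)\vp\,\na\ue\cdot\na\ve\\
&-\iio\aeps f'(\ue)(\na\ue-\ue\na\ve)\cdot\na\vp .
\end{align*}
The first integral on the right is the squared $L^2$ norm of $g_\eps\sqrt{\ve}\,\na\ue$, where $g_\eps:=\sqrt{(\ue+\eps)f''(\ue)\vp}$. By \eqref{c3} it is lower semicontinuous. All other terms converge by \eqref{c3} or by dominated convergence.

For $f(s)=s$ and arbitrary $\vp$, the terms containing $f''$ vanish and we obtain \eqref{t4}. For $f=f_\lambda$ and $\vp\ge0$ we obtain
\begin{align*}
-\iio f_\lambda(u)\vp_t-\io f_\lambda(u_0)\vp(\cdot,0)
\le{}&-\iio uf_\lambda''(u)v|\na u|^2\vp+\iio v\vp\,\na\Phi_\lambda(u)\cdot\na v\\
&-\iio f_\lambda'(u)(uv\na u-u^2v\na v)\cdot\na\vp .
\end{align*}
As in \cite[Lemma~6.2]{BL}, we integrate by parts and use $\Delta v=v_t-u+v$. For a.e.\ $t>0$ this gives
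\[
\io v\vp\,\na\Phi_\lambda(u)\cdot\na v=-\io\Phi_\lambda(u)\Big\{\big(vv_t-uv+v^2+|\na v|^2\big)\vp+v\na v\cdot\na\vp\Big\},
\]
and (d) follows.
\qed

\section{Attainment of the initial density}\label{s7}

Since $u_0$ is Lipschitz, $\ue-u_{0\eps}$ is an admissible test function. This yields the trace of $u$, together with a rate.

\begin{lem}\label{trace}
For all $t\in(0,1)$ we have $\|u(\cdot,t)-u_0\|_2\le C\sqrt t$.
\end{lem}
\proof
For $X,P,Q\in\R^2$ we have $-2(X-P)\cdot(X-Q)\le\frac12|P-Q|^2$. Hence, by \eqref{bd},
\[
\frac d{dt}\io(\ue-u_{0\eps})^2=-2\io\aeps(\na\ue-\ue\na\ve)\cdot(\na\ue-\na u_0)\le\frac12\io\aeps|\ue\na\ve-\na u_0|^2\le C
\]
on $(0,1)$. Integrate in time and use \eqref{c1}.
\qed

\noindent{\bf Proof of Theorem~\ref{main}.}\quad
Lemma~\ref{lim} provides $(u,v)$ with the stated signs, with \eqref{t1} and \eqref{t2}, and with the trace of $v$. Lemma~\ref{sol} shows that it is a global generalized energy solution with a locally square integrable flux satisfying \eqref{t4}. As $u$ is bounded in $\Om\times(0,1)$, Lemma~\ref{trace} completes \eqref{t3}. In case (ii), the symmetry from Lemma~\ref{loc} is preserved under \eqref{c1}.
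\qed

\end{document}
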